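\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arctanh}{arctanh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The absorption phase diagram of rounded random networks\\
with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
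\maketitle

\begin{abstract}
We determine when a random $\tanh$ network of fixed width, rounded to a grid
of mesh $\varrho$ after every layer, has an absorption cutoff. The weights are
independent and need not be Gaussian. Let $-\gamma$ be the top Lyapunov
exponent of the weight matrices and let $L=\log(1/\varrho)$. If the weight law
has a moment of positive order and a bounded density that is bounded below
near zero, then cutoff holds if and only if $\gamma L\to+\infty$, and its
profile is Gaussian. If $\gamma L$ has a finite limit, the absorption time
divided by $L^2$ converges to a hitting time of reflected Brownian motion. If
$\gamma L\to-\infty$, it is asymptotically exponential, and at fixed gain we
find the exact asymptotics of its mean. At fixed precision and growing width,
we obtain the exact profile throughout the contracting range of gains. These
results extend Avelin's cutoff theorems for subcritical Gaussian weights and
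prove, at every width, the cutoff that Avelin and Karlsson observed
numerically for uniform weights.
\end{abstract}

\tableofcontents

\section{Introduction}

We ask when the signal in a finite-precision random network dies at a
predictable depth. Each layer multiplies the state by a fresh random matrix,
applies $\tanh$, and rounds the result to a grid. A state that is rounded to
zero stays there, and the chain has a total variation cutoff exactly when the
time of this event concentrates.

Avelin and Karlsson \cite{AK} saw such a cutoff in simulations at widths
$N=1,2$, with weights uniform on $[-N^{-1/2},N^{-1/2}]$. Avelin \cite{Av}
passed to Gaussian weights, for which the radius is itself a Markov chain, and
proved cutoff as the mesh vanishes for every fixed subcritical gain. This left
open the original model. Even for Gaussian weights, it left open what happens
near, at, and above the critical gain as the mesh vanishes.

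We answer both questions. For a broad class of weights we find the limit law
of the absorption time at every gain, also when the gain varies with the mesh.
This gives a necessary and sufficient condition for cutoff. We also sharpen
the large-width cutoff of \cite{Av} and extend it to non-Gaussian weights.

\subsection{Model and rounding}

Let $\mu$ be a probability measure on $\R$. Let $W,W_1,W_2,\dots$ be
independent $N\times N$ matrices whose entries are independent copies of
$w/\sqrt N$, where $w\sim\mu$. The map $Q_\varrho$ rounds every coordinate to
the nearest point of $\varrho\Z$, breaking ties toward zero. For a mesh
$\varrho\in(0,1)$, a gain $A>0$, and an input $x_0\in\R^N$, put
$\phi:=Q_\varrho\circ\tanh$ and
\begin{equation}\label{eq:chain}
  Y_0=Q_\varrho x_0,\qquad Z_{t+1}=AW_{t+1}Y_t,\qquad Y_{t+1}=\phi(Z_{t+1}).
\end{equation}
We call $Z_t$ the preactivation. With $\tau:=\inf\{t\geq0:Y_t=0\}$,
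\[
  d(t):=\norm{\operatorname{Law}(Y_t)-\delta_0}_{\mathrm{TV}}=\Pp(\tau>t).
\]
At fixed width we use two hypotheses on the weights.
\begin{itemize}
\item[(H1)] The support of $\mu$ contains $0$, and there are $\alpha\in(0,1]$
and $C<\infty$ such that $\Ee|w|^\alpha<\infty$ and $\mu(I)\leq C|I|^\alpha$
for every interval $I$.
\item[(H2)] The law $\mu$ has a finite moment of some positive order and a
bounded density that is bounded away from zero in a neighborhood of $0$.
\end{itemize}
Hypothesis (H2) implies (H1). It holds for centered Gaussian, uniform,
truncated Gaussian, Laplace, and Cauchy weights. Hypothesis (H1) also admits
singular laws, such as the Cantor measure.

Write $\Pi_t:=W_t\cdots W_1$. Under (H1), the limits
\begin{equation}\label{eq:lambda}
  \lambda:=\lim_{t\to\infty}\frac1t\Ee\log\norm{\Pi_tx},\qquad
  \sigma^2:=\lim_{t\to\infty}\frac1t\Var\log\norm{\Pi_tx}>0
\end{equation}
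exist and do not depend on $x\neq0$; see Lemma~\ref{lem:linear}. The number
$\lambda$ is the top Lyapunov exponent. Set
\[
  A_c:=e^{-\lambda},\qquad \gamma:=\log\frac{A_c}A,\qquad
  L:=\log\frac1\varrho .
\]
For standard Gaussian $\mu$, the constants $A_c$, $\gamma$, and $\sigma$ are
the $A_c(N)$, $\gamma_{A,N}$, and $\sigma_N$ of \cite{Av}.

\subsection{Cutoff convention}

A family of chains has \emph{cutoff} at deterministic times $t_*\to\infty$ if
$d(\lfloor(1-\epsilon)t_*\rfloor)\to1$ and
$d(\lfloor(1+\epsilon)t_*\rfloor)\to0$ for every $\epsilon\in(0,1)$.
Equivalently, $\tau/t_*\to1$ in probability. We write $\Phi$ for the standard
Gaussian distribution function and $\bar\Phi:=1-\Phi$.

\subsection{Main results}

For $b\in\R$, let $T_b$ be the hitting time of $1$ for a standard Brownian
motion with drift $b$, started and reflected at $0$. Its law is nondegenerate,
with
\begin{equation}\label{eq:Tb}
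  \Ee e^{-sT_b}=\frac{e^b}{\cosh\omega+b\,\omega^{-1}\sinh\omega},\qquad
  \omega:=\sqrt{b^2+2s},\quad s>0.
\end{equation}

\begin{theorem}[Vanishing-mesh phase diagram]\label{thm:main}
Fix $N\geq1$ and $x_0\neq0$. Let $\varrho\downarrow0$ along a sequence, and let
$A=A_\varrho$ stay in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[\textup{(i)}] If \textup{(H1)} holds and $\gamma L\to+\infty$, then
$\Ee\tau=L/\gamma+O(\gamma^{-2})$ and
\[
  d\left(\left\lfloor\frac L\gamma+a\,\frac{\sigma\sqrt L}{\gamma^{3/2}}
  \right\rfloor\right)\to\Phi(-a)\qquad\text{for every }a\in\R .
\]
\item[\textup{(ii)}] If \textup{(H1)} holds and $\gamma L/\sigma^2\to b\in\R$,
then $\sigma^2\tau/L^2\Rightarrow T_b$.
\item[\textup{(iii)}] If \textup{(H2)} holds and $\gamma L\to-\infty$, then
$\tau/\Ee\tau$ converges in law to a standard exponential variable.
\end{enumerate}
Under \textup{(H2)}, cutoff therefore holds if and only if
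$\gamma L\to+\infty$. At fixed gain, it holds if and only if $A<A_c$.
\end{theorem}

The vanishing-mesh theorem of \cite{Av} is part (i) for Gaussian weights and
fixed $A$. Part (ii) shows that the transition occupies a window of width
$1/L$ around $A_c$. At $A=A_c$ it reads
\[
  d\bigl(\lfloor xL^2/\sigma^2\rfloor\bigr)\to
  \frac4\pi\sum_{j\geq0}\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2\pi^2x/8},
  \qquad x>0 .
\]

Next we identify the time scale in (iii). Assume (H2) and fix $A>A_c$. We show
in Lemma~\ref{lem:cramer} that
\[
  \Lambda(s):=\lim_{t\to\infty}\frac1t\log\Ee\norm{A^t\Pi_tx}^{-s},
  \qquad 0<s<N,
\]
has a unique zero $\beta$. Up to a constant factor, there is then a unique
positive continuous function $\psi$ on $\R^N\setminus\{0\}$, homogeneous of
degree $-\beta$, with $\Ee\psi(AWy)=\psi(y)$. For $j\in\Z^N$, let $q_\lat(j)$ be
the probability that the lattice chain $J_{t+1}=Q_1(AW_{t+1}J_t)$, started at
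$j$, ever reaches $0$.

\begin{theorem}[Mean lifetime in the supercritical regime]\label{thm:mean}
Assume \textup{(H2)}, and fix $N\geq1$, $x_0\neq0$, and $A>A_c$. The unrounded
chain $z\mapsto AW\tanh z$ has a unique invariant law $\pi$ on
$\R^N\setminus\{0\}$. The constants
\[
  c_\lat:=\lim_{\norm j\to\infty}\frac{q_\lat(j)}{\psi(j)},\qquad
  c_\nl:=\int\bigl(\psi(\tanh z)-\psi(z)\bigr)\,\pi(\mathrm dz)
\]
exist in $(0,\infty)$, and
\[
  \Ee\tau\sim\frac{\varrho^{-\beta}}{c_\lat\,c_\nl}
  \qquad\text{as }\varrho\downarrow0 .
\]
\end{theorem}

Rounding enters the prefactor only through $c_\lat$, and the nonlinearity only
through $c_\nl$. For Gaussian weights, $\psi(z)=\norm z^{-\beta}$, and $\beta$
is the exponent of the stationary singularity found in \cite{Av}.

Now fix $\varrho$ and let $N\to\infty$. With $G$ standard Gaussian, define as in
\cite{Av}
\[
  V_{A,\varrho}(h):=\Ee\bigl[\varrho^{-2}\phi(\varrho A\sqrt h\,G)^2\bigr],
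  \qquad
  A_\ex(\varrho)^2:=\inf_{h>0}\frac h{V_{1,\varrho}(h)},\qquad
  A_\lat^2:=\inf_{h>0}\frac h{\Ee Q_1(\sqrt h\,G)^2}.
\]
Then $A_\lat\leq A_\ex(\varrho)$. For inputs $x_0=x_0^{(N)}\in[-1,1]^N$, put
$\bar h_0:=\norm{Y_0}^2/(N\varrho^2)$ and
$\bar h_{t+1}:=V_{A,\varrho}(\bar h_t)$. Let $\log^*N$ be the number of
logarithms needed to bring $N$ below $1$.

\begin{theorem}[Dimension cutoff with exact profile]\label{thm:width}
Let $\mu$ have mean zero, variance one, and $\Ee e^{c|w|}<\infty$ for some
$c>0$. Fix $\varrho\in(0,1)$ and $A<A_\ex(\varrho)$. As $N\to\infty$,
\begin{equation}\label{eq:poisson}
  \sup_{t\geq1}\bigl|d(t)-\bigl(1-e^{-N\bar h_t}\bigr)\bigr|\to0 .
\end{equation}
If $\liminf_N\bar h_0>0$, then $t_N:=\min\{t:\bar h_t\leq N^{-1/2}\}$ satisfies
$t_N=\log^*N+O(1)$ and $\Pp(t_N\leq\tau\leq t_N+1)\to1$.
\end{theorem}

The dimension cutoff in \cite{Av} assumes Gaussian weights and $A<A_\lat$. It
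confines $\tau$ to three values and gives no profile. The range in
Theorem~\ref{thm:width} cannot be enlarged. For $A\geq A_\ex(\varrho)$ the
increasing map $V_{A,\varrho}$ has a positive fixed point. The orbit from
$x_0=(1,\dots,1)$ stays above it, while absorption is still certain for
Gaussian weights, so \eqref{eq:poisson} fails.

\begin{corollary}[The Avelin--Karlsson model]\label{cor:AK}
Let the entries of $AW_t$ be uniform on $[-N^{-1/2},N^{-1/2}]$. For every
$N\geq1$, the Gaussian-profile cutoff of Theorem~\ref{thm:main}\textup{(i)}
holds as $\varrho\downarrow0$, with $\gamma\geq\frac12\log3$. For every
$\varrho\in(0,1)$, the conclusions of Theorem~\ref{thm:width} hold as
$N\to\infty$, with $A=1/\sqrt3$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main}(i) needs some hypothesis on $\mu$ near zero. If
$\mu(\{0\})>0$, then $W=0$ with positive probability, so $\tau$ is tight and
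there is no cutoff. If $N=1$ and $Aw$ is uniform on $[0.6,0.9]$, then
$\gamma>0$, but for small $\varrho$ no nonzero state is ever rounded to zero.
We do not know whether (iii) holds under (H1) alone, and we do not treat
limits in which $N$ and $1/\varrho$ grow together.
\end{remark}

\subsection{Previous work and novelty}

The closest work is \cite{Av}. From it we take the formulation of the problem,
the view of the logarithmic radius as a perturbed random walk, the use of a
small weight matrix to force absorption, and the mean map $V_{A,\varrho}$. Its
fixed-width proof relies on Gaussian isotropy and on a synchronous coupling
with the unrounded chain, whose error is controlled by contraction. We use
neither. In Theorem~\ref{thm:width}, the larger range of gains follows easily
from the definition of $A_\ex(\varrho)$. The substance lies in the profile and
in the class of weights. For mean-field recursions in quantized networks, see
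also \cite{BGS}.

The three scales $L$, $L^2$, and $e^{\beta L}$ are familiar from diffusion
models of a population with a ceiling in a fluctuating environment
\cite{Lande}. For a multitype epidemic in a switching environment, Prodhomme
and Strickler \cite{PS} obtain the power of the mean extinction time up to
logarithmic equivalence. Exit times of affine matrix recursions are studied by
Collamore and Mentemeier \cite{CM} for nonnegative matrices and by Rhee, Ryu,
and Seo \cite{RRS} for general ones. Chalhoub, Lamb, and Rasmussen \cite{CLR}
prove near-critical renewal and diffusion limits for linear matrix products.
These results do not cover \eqref{eq:chain}, whose linear regime is bounded on
one side by saturation and on the other by rounding.

Several of our tools are classical. We use Le Page's spectral gap
\cite{LP,BL}, martingale correction of the norm cocycle \cite{BQ}, perturbed
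test functions \cite{PSV}, Nummelin splitting \cite{Nu}, and the exponential
limit of geometric sums \cite{Ke}. Sub- and supermartingales built from the
moment Lyapunov function appear in \cite{BS}; see \cite{GHL} for a recent
application. The constant $c_\nl$ has the form of Goldie's implicit renewal
constant \cite{Go}. To our knowledge, the results stated above are new, apart
from the Gaussian cases credited to \cite{Av}.

\subsection{Proof overview and organization}

In Section~\ref{sec:setup} we add a bounded function of the direction to
$-\log\norm{Y_t}$. The resulting process lives essentially on $[0,L]$ and has
drift $\gamma$, up to errors that decay exponentially away from the endpoints.
The central estimate, Proposition~\ref{prop:occ}, bounds the time spent near
the endpoints uniformly through the critical window. Parts (i) and (ii) of
Theorem~\ref{thm:main} then follow by martingale arguments in
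Sections~\ref{sec:sub} and~\ref{sec:crit}.

Under (H2), the chain regenerates at macroscopic radii, which gives part (iii)
in Section~\ref{sec:meta}. In Section~\ref{sec:mean} we show that the chain
enters every small ball with an almost uniform law. This forces the
probability of absorption before regeneration to be asymptotically
proportional to $\psi$ and proves Theorem~\ref{thm:mean}.
Section~\ref{sec:width} treats large widths and Corollary~\ref{cor:AK}.

\section{Matrix products and scalar estimates}\label{sec:setup}

In Sections~\ref{sec:setup}--\ref{sec:mean} we assume (H1). The width and
$x_0\neq0$ are fixed, $A$ lies in a fixed compact interval, and $\varrho$ is
small. Constants $c,C>0$ may depend on these fixed data, but not on $\varrho$.
A \emph{state} is a nonzero grid point of norm at most
$2\max\{\sqrt N,\norm{x_0}\}$. A superscript on $\Pp$ or $\Ee$ gives the
initial condition, and the subscript $t$ means conditioning on the history up
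to time $t$. Norms are Euclidean or operator norms, $\hat x:=x/\norm x$, and
$B_a$ is the closed ball of radius $a$ about $0$.

\subsection{The corrected logarithmic radius}

Put $\Xi:=1+\log^+\norm W+\log^+\norm{W^{-1}}$, and define $\Xi_t$ from $W_t$
in the same way. The relative distance
$D(x,x'):=\norm{x-x'}/\min\{\norm x,\norm{x'}\}$ satisfies
\begin{equation}\label{eq:rel}
  \Bigl|\log\frac{\norm x}{\norm{x'}}\Bigr|\leq\log(1+D(x,x')),\qquad
  \norm{\hat x-\hat x'}\leq2D(x,x'),\qquad D(Wx,Wx')\leq e^\Xi D(x,x').
\end{equation}

\begin{lemma}\label{lem:linear}
The limits \eqref{eq:lambda} exist, and $\sigma>0$. There are $\delta\in(0,1)$
with $\Ee e^{2\delta\Xi}<\infty$ and $\delta$-H\"older functions $u_0,k$ on the
unit sphere with the following property. Put
$u(x):=u_0(\hat x)-\log\norm x$, $k(x):=k(\hat x)$, and
$\xi(x,W):=u(Wx)-u(x)+\lambda$. Then, for every $x\neq0$,
\begin{equation}\label{eq:correctors}
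  \Ee\xi(x,W)=0,\qquad \Ee\xi(x,W)^2=\sigma^2+k(x)-\Ee k(Wx).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Moments.}
Let $\theta$ be a unit vector and let $w_j$ be independent with law $\mu$.
Condition on all $w_j$ except one for which $|\theta_j|$ is maximal. This gives
$\Pp(|\sum_jw_j\theta_j|\leq r)\leq Cr^\alpha$. Now condition on all rows of $W$
except the $i$th, and take $\theta$ orthogonal to them. The distance $d_i$ from
the $i$th row to the span of the others then satisfies
$\Pp(d_i\leq r)\leq Cr^\alpha$. Thus $W$ is almost surely invertible. The $i$th
column of $W^{-1}$ has norm $1/d_i$, and $\Ee\norm W^\alpha<\infty$. Hence $\Xi$
has a finite exponential moment.

\emph{Step 2: The spectral gap.}
Let $Pf(\theta):=\Ee f(\widehat{W\theta})$. We use Le Page's theorem
\cite{LP}, \cite[Ch.~V, Sec.~2]{BL}. Suppose that $\Xi$ has an exponential
moment, that the support of $W$ preserves no finite union of proper nonzero
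subspaces, and that a rank-one matrix is a limit of scalar multiples of
products of matrices from this support. Then there is a probability measure
$\mathfrak m$ such that, for every sufficiently small $\delta>0$ and every even
$\delta$-H\"older function $f$, the iterates $P^nf$ converge to
$\mathfrak m(f)$ exponentially fast in $\delta$-H\"older norm. For $N=1$ this is
trivial.

Since $\mu$ has no atoms, $Wx$ almost surely avoids any given proper subspace
when $x\neq0$. This gives the irreducibility condition. The support of $W$ in
the space of all matrices contains a matrix with exactly one nonzero entry. By
Step~1, that matrix is a limit of invertible matrices in the support. This
gives the rank-one condition.

\emph{Step 3: Two Poisson equations.}
By \eqref{eq:rel}, the even function $g(\theta):=-\Ee\log\norm{W\theta}$ is
$\delta$-H\"older for small $\delta$. Set
$u_0:=\sum_{n\geq0}(P^ng-\mathfrak m(g))$. Then
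$\Ee u(Wx)=u(x)+\mathfrak m(g)$, so $\lambda=-\mathfrak m(g)$ and
$\Ee\xi(x,W)=0$.

Moreover, $|\xi|\leq C\Xi$ and
$|\xi(x,W)-\xi(x',W)|\leq Ce^{\delta\Xi}D(x,x')^\delta$. Hence
$v(\theta):=\Ee\xi(\theta,W)^2$ is $\delta$-H\"older. The function
$k:=\sum_{n\geq0}(P^nv-\mathfrak m(v))$ satisfies $v=\mathfrak m(v)+k-Pk$. The
martingale $u(\Pi_tx)-u(x)+t\lambda$ has variance $t\,\mathfrak m(v)+O(1)$ and
differs from $t\lambda-\log\norm{\Pi_tx}$ by a bounded amount. Therefore
$\sigma^2=\mathfrak m(v)$. Finally, $\xi\geq1$ whenever $\norm W$ is small
enough. This event has positive probability, so $\sigma>0$.
\end{proof}

\subsection{One rounded step}

For real $a$, we have $|Q_\varrho a|\leq2|a|$, and
$|Q_\varrho a|\geq\frac23|a|$ unless $Q_\varrho a=0$. Hence
\begin{equation}\label{eq:phi}
  \norm{\phi(z)}\leq2\min\{\norm z,\sqrt N\},\qquad
  \norm{\phi(z)}\geq c\min\{\norm z,1\}\quad\text{if }\phi(z)\neq0 .
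\end{equation}
The zero set of $\phi$ contains $B_{\varrho/2}$ and is contained in
$B_{\sqrt N\varrho}$. Since $\norm{\phi(z)-z}\leq\norm z^3+\sqrt N\varrho$,
\eqref{eq:phi} gives
\begin{equation}\label{eq:phi-rel}
  D(z,\phi(z))\leq C\bigl(\norm z+\varrho/\norm z\bigr)
  \quad\text{if }\phi(z)\neq0 .
\end{equation}
Extend the correctors by $u(0):=L$ and $k(0):=0$, and put
\[
  U_t:=u(Y_t),\qquad \Delta_{t+1}:=U_{t+1}-U_t,\qquad
  \eta_t:=e^{-\delta U_t}+e^{-\delta(L-U_t)} .
\]
There is a constant $C_*$ such that $-C_*\leq U_t\leq L+C_*$. Also
$U_\tau=L$, and $U_0=O(1)$ when $Y_0=Q_\varrho x_0$.

\begin{lemma}\label{lem:step}
On $\{t<\tau\}$ we have $\Delta_{t+1}=\gamma+\xi_{t+1}+\varepsilon_{t+1}$, where
$\xi_{t+1}:=\xi(Y_t,W_{t+1})$ and
\begin{equation}\label{eq:step}
  |\xi_{t+1}|+|\Delta_{t+1}|\leq C\Xi_{t+1},\qquad
  |\varepsilon_{t+1}|+|k(Y_{t+1})-k(Z_{t+1})|\leq Ce^{\delta\Xi_{t+1}}\eta_t .
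\end{equation}
For every $K>0$ there is $p_K>0$, independent of $\varrho$, such that on
$\{t<\tau\}$,
\begin{equation}\label{eq:jump}
  \Pp_t(\Delta_{t+1}\geq K)\geq p_K\ \text{ if }U_t\leq L-K,\qquad
  \Pp_t(Y_{t+1}=0)\geq p_K\ \text{ if }U_t\geq L-K .
\end{equation}
\end{lemma}

\begin{proof}
The decomposition holds with $\varepsilon_{t+1}=u(Y_{t+1})-u(Z_{t+1})$. For every
$z\neq0$,
\[
  |u(\phi(z))-u(z)|+|k(\phi(z))-k(z)|
  \leq C\bigl(\norm z^\delta+(\varrho/\norm z)^\delta\bigr).
\]
If $\phi(z)\neq0$, this follows from \eqref{eq:rel} and \eqref{eq:phi-rel}. If
$\phi(z)=0$, then $\varrho/\norm z\geq N^{-1/2}$ and the left side is at most
$C+|\log(\varrho/\norm z)|$. Since
$|\log(\norm{Z_{t+1}}/\norm{Y_t})|\leq\Xi_{t+1}+C$, we obtain the second bound
in \eqref{eq:step}. The first follows from \eqref{eq:phi} if $Y_{t+1}\neq0$. If
$Y_{t+1}=0$, it follows from $\norm{Z_{t+1}}\leq\sqrt N\varrho$ and
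$\norm{Y_t}\geq\varrho$.

For each $r>0$, the event $\{\norm{W_{t+1}}\leq r\}$ has positive probability,
and on it $\norm{Y_{t+1}}\leq2Ar\norm{Y_t}$. Taking $r=r(K)$ small gives both
statements in \eqref{eq:jump}. For the first, note that absorption yields
$\Delta_{t+1}=L-U_t\geq K$.
\end{proof}

Taking $K=L+C_*$ shows that $\Ee\tau<\infty$ for each $\varrho$. The
\emph{drift} of an adapted process $X$ is $\Ee_tX_{t+1}-X_t$. If $X$ is
bounded, the expected sum of its drifts over $t<\tau$ equals
$\Ee(X_\tau-X_0)$.

Let $f\in C^1(\R)$ be convex and piecewise $C^2$. The remainder
$f(x+y)-f(x)-f'(x)y$ is nonnegative, and it is nondecreasing in $y\geq0$. By
Lemma~\ref{lem:step} with $K=1$, on $\{t<\tau,\ U_t\leq L-1\}$ we therefore have
\begin{equation}\label{eq:convex}
  \Ee_tf(U_{t+1})-f(U_t)\geq\gamma f'(U_t)-C|f'(U_t)|\,\eta_t
  +c\inf_{(U_t,U_t+1)}f'' ,
\end{equation}
with constants independent of $f$.

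\subsection{Occupation estimates}

Near the endpoints of $[0,L]$, the errors $\varepsilon_{t+1}$ are of order one
and have no definite sign. We show that their total effect is nevertheless
small. Put $\kappa:=\delta/2$ and
\[
  g_t^+:=e^{-\kappa U_t},\qquad g_t^-:=e^{-\kappa(L-U_t)},\qquad
  G^\pm:=\Ee\sum_{t<\tau}g_t^\pm .
\]

\begin{proposition}\label{prop:occ}
Fix $B>0$. If $\gamma L\geq-B$ and $\varrho$ is small, then, uniformly in the
initial state,
\begin{equation}\label{eq:occ}
  \Ee\tau\leq CL^2,\qquad G^+\leq CL,\qquad G^-\leq C ,
\end{equation}
where $C$ may depend on $B$. If $\gamma>0$, then also
$\Ee\sum_{t<\tau}\eta_t\leq C/\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: The grid scale.}
Let $X_t:=g_t^-+M\one_{\{Y_t=0\}}$. Apply \eqref{eq:convex} to
$f(x)=e^{-\kappa(L-x)}$. For $K$ large and $\varrho$ small, the drift of $X$ on
$\{K\leq U_t\leq L-K\}$ is at least
\[
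  g_t^-\bigl(-\kappa B/L-Ce^{-\delta K}+c\kappa^2\bigr)\geq cg_t^- .
\]
On $\{U_t>L-K\}$ the drift is at least $p_KM-C$, which exceeds $cg_t^-$ for $M$
large. On $\{U_t<K\}$ it is at least $-g_t^-$, and there
$g_t^-\leq Ce^{-\kappa L}g_t^+$. Since $X$ is uniformly bounded, summation gives
\begin{equation}\label{eq:Gminus}
  G^-\leq C+Ce^{-\kappa L}G^+ .
\end{equation}

\emph{Step 2: The macroscopic scale.}
For a new constant $K>0$, let $F$ vanish on $(-\infty,K]$ and satisfy
$F'(x)=1-e^{-\kappa(x-K)}$ for $x\geq K$. Then $F$ is convex and
$0\leq F'\leq1$. Write $F_t:=F(U_t)$ and $K':=K+1+C_*$. By convexity and
\eqref{eq:jump},
\begin{equation}\label{eq:Fjump}
  \Pp_t\bigl(F_{t+1}-F_t\geq F(K+1)\bigr)\geq p_{K'}
  \quad\text{if }U_t\leq L-K' .
\end{equation}
We claim that, for $K$ large, on all of $\{t<\tau\}$,
\begin{equation}\label{eq:Fdrift}
  \Ee_tF_{t+1}-F_t\geq\gamma F'(U_t)+cg_t^+-Cg_t^- .
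\end{equation}
If $K\leq U_t\leq L-1$, use \eqref{eq:convex}. Its last term is at least
$cg_t^+$, with $c$ independent of $K$, while
$\eta_t\leq e^{-\kappa K}g_t^++g_t^-$. If $U_t<K$, then $F_t=F'(U_t)=0$ and
$F_{t+1}\geq0$, so \eqref{eq:Fjump} proves the claim. If $U_t>L-1$, then
$g_t^-\geq c$ and all other terms are bounded.

\emph{Step 3: Proof of \eqref{eq:occ}.}
For $s\in(0,1)$, let $X_t:=(e^{sF_t}-1)/s$. Use
$e^y-1\geq y+\frac12(y^+)^2$ together with \eqref{eq:Fjump} and
\eqref{eq:Fdrift}. The drift of $X$ is at least
\[
  e^{sF_t}\bigl(\gamma F'(U_t)+c_1s+cg_t^+-Cg_t^-\bigr),
\]
where $c_1>0$. On $\{U_t>L-K'\}$, the term $c_1s$ has been compensated by
increasing $C$. Choose $s=(B+1)/(c_1L)$. Then $1\leq e^{sF_t}\leq C$,
$0\leq X_t\leq CL$, and the drift is at least $L^{-1}+cg_t^+-Cg_t^-$. Therefore
\[
  L^{-1}\Ee\tau+cG^+\leq CL+CG^- .
\]
All terms are finite, so this and \eqref{eq:Gminus} give \eqref{eq:occ}.

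\emph{Step 4: Positive drift.}
Let $\gamma>0$, $s:=c_2\gamma$, and $X_t:=(1-e^{-sF_t})/s\in[0,1/s]$. We have
$1-e^{-y}\geq y-\frac12y^2e^{|y|}$ and $|F_{t+1}-F_t|\leq C\Xi_{t+1}$. For small
$c_2$, the drift of $X$ is thus at least
\[
  e^{-sF_t}\bigl(\gamma F'(U_t)+cg_t^+-Cg_t^--Cs\bigr).
\]
Since $F'(U_t)+e^{\kappa K}g_t^+\geq1$ and $\gamma$ is bounded, we may decrease
$c_2$ so that $\gamma F'(U_t)+\frac c2g_t^+\geq Cs$ and $s\leq\kappa$. Then
$e^{-sF_t}g_t^+\geq ce^{-\delta U_t}$, because $F(x)\leq x^+$. Summation yields
$\Ee\sum_{t<\tau}e^{-\delta U_t}\leq C/\gamma+CG^-$. The other half of $\eta_t$ is
at most $Cg_t^-$, and $G^-\leq C\leq C'/\gamma$.
\end{proof}

\section{Subcritical cutoff as the mesh vanishes}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $n:=L/\gamma$. The assumption $\gamma L\to\infty$ says that
$1/\gamma=o(\sqrt n)$.

\emph{Step 1: Reduction to a stopped martingale.}
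Let $M_\tau:=\sum_{t<\tau}\xi_{t+1}$. Summing the increments in
Lemma~\ref{lem:step} and using Proposition~\ref{prop:occ}, we get
\begin{equation}\label{eq:wald}
  \Ee|\gamma\tau+M_\tau-L|\leq|U_0|+C\,\Ee\sum_{t<\tau}\eta_t\leq C/\gamma .
\end{equation}
Since $\Ee M_\tau=0$, this gives $\Ee\tau=n+O(\gamma^{-2})\sim n$. Hence
$\Ee M_\tau^2\leq Cn$, and \eqref{eq:wald} implies
$\Ee|\tau-n|\leq C\sqrt n/\gamma=o(n)$.

\emph{Step 2: The conditional variance.}
By \eqref{eq:correctors}, on $\{t<\tau\}$,
\[
  \Ee_t\xi_{t+1}^2-\sigma^2=[k(Y_t)-k(Y_{t+1})]+[k(Y_{t+1})-k(Z_{t+1})]
  +[k(Z_{t+1})-\Ee_tk(Z_{t+1})].
\]
Sum over $t<\tau$. The first bracket telescopes. The second sums to
$O(1/\gamma)$ in $L^1$ by \eqref{eq:step}. The third is a bounded martingale
difference and sums to $O(\sqrt n)$ in $L^2$. Thus
$n^{-1}\sum_{t<\tau}\Ee_t\xi_{t+1}^2\to\sigma^2$ in probability.

\emph{Step 3: The profile.}
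The conditional Lindeberg condition holds because
$n^{-3/2}\Ee\sum_{t<\tau}|\xi_{t+1}|^3\leq Cn^{-1/2}$. Apply the martingale
central limit theorem \cite[Corollary~3.1]{HH} to
$\xi_{t+1}\one_{\{t<\tau\}}/\sqrt n$, $t<2n$. It gives
$M_\tau/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$. By \eqref{eq:wald},
$\gamma(\tau-n)/(\sigma\sqrt n)\Rightarrow\mathcal N(0,1)$. Since
$\sqrt n/\gamma=\gamma^{-3/2}\sqrt L$, this is the asserted profile.
\end{proof}

\section{The critical window}\label{sec:crit}

On the scale $L$, saturation acts as a reflecting boundary. We capture this
with a test function whose derivative vanishes at that boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $s>0$, let $\omega$ be as in \eqref{eq:Tb}, and put
$f(x):=e^{-bx}(\cosh\omega x+b\,\omega^{-1}\sinh\omega x)$. Then
\[
  \tfrac12f''+bf'=sf,\qquad f(0)=1,\qquad f'(0)=0 .
\]
It\^o's formula gives $\Ee e^{-sT_b}=1/f(1)$, which is \eqref{eq:Tb}. Define
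\[
  X_t:=f(U_t/L)+\frac1{2L^2}f''(U_t/L)\,k(Y_t).
\]
Then $X_0\to1$ and $X_\tau=f(1)$.

\emph{Step 1: The drift of $X$.}
Below, derivatives of $f$ are evaluated at $U_t/L\in[-1,2]$. Recall that
$\gamma=O(1/L)$. By \eqref{eq:step},
\[
  \Ee_t\Delta_{t+1}=\gamma+O(\eta_t),\qquad
  \Ee_t\Delta_{t+1}^2=\Ee_t\xi_{t+1}^2+O(L^{-1}+\eta_t),\qquad
  \Ee_t|\Delta_{t+1}|^3\leq C .
\]
By \eqref{eq:correctors} and \eqref{eq:step}, the drift of $f''(U_t/L)k(Y_t)$ is
$f''\cdot(\sigma^2-\Ee_t\xi_{t+1}^2)+O(L^{-1}+\eta_t)$. Taylor's formula now gives
\[
  \Ee_tX_{t+1}-X_t=\frac\gamma Lf'+\frac{\sigma^2}{2L^2}f''
  +O\bigl(L^{-3}+L^{-2}\eta_t+L^{-1}|f'|\,\eta_t\bigr).
\]
Since $f'(0)=0$, we have $|f'|\,e^{-\delta U_t}\leq CL^{-1}g_t^+$. Hence
\begin{equation}\label{eq:critdrift}
  \Ee_tX_{t+1}=\Bigl(1+\frac{\sigma^2s}{L^2}\Bigr)X_t+o(L^{-2})
  +O\bigl(L^{-2}g_t^++L^{-1}g_t^-\bigr),
\end{equation}
where $o(L^{-2})$ is uniform in the state.

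\emph{Step 2: The Laplace transform.}
Let $r:=(1+\sigma^2s/L^2)^{-1}$. By \eqref{eq:critdrift} and \eqref{eq:occ}, the
drifts of $r^tX_t$ have expected sum $o(1)$ over $t<\tau$. Thus
$f(1)\,\Ee r^\tau\to1$. Since $\Ee\tau\leq CL^2$, it follows that
$\Ee e^{-s\sigma^2\tau/L^2}\to1/f(1)$ for every $s>0$.
\end{proof}

\section{Metastability as the mesh vanishes}\label{sec:meta}

In this section and the next we assume (H2). For $y\neq0$, let
$\mathsf p(y,\cdot)$ be the density of $AWy$.

\begin{lemma}\label{lem:density}
The map $y\mapsto\mathsf p(y,\cdot)$ is continuous from $\R^N\setminus\{0\}$ to
$L^1(\R^N)$, and
\begin{equation}\label{eq:density}
  c\norm y^{-N}\one_{\{\norm z\leq c\norm y\}}\leq\mathsf p(y,z)
  \leq C\norm y^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $\norm y=1$. The coordinates of $AWy$ are independent. In each
of them, condition on all weights except the one that multiplies a largest
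coordinate of $y$. This gives the upper bound. For the lower bound, restrict
to the event that the other weights are small. If $y'\to y$, write $y'=Oy$ with
matrices $O\to I$. The density of $WO$ converges in $L^1$ to that of $W$, which
proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Put $m:=L/|\gamma|$.

\emph{Step 1: Return to macroscopic radii.}
Let $f(x):=e^{-\kappa x}+e^{-\kappa(L-x)}-x$ and
$X_t:=f(U_t)+M\one_{\{Y_t=0\}}$. For $K$ large, $-2\leq f'\leq-\frac12$ on
$[K,L-K]$. By \eqref{eq:convex}, the drift of $X$ on $\{K\leq U_t\leq L-K\}$ is
at least
\[
  \tfrac12|\gamma|+(c-Ce^{-\kappa K})(g_t^++g_t^-)\geq\tfrac12|\gamma| .
\]
The same lower bound holds on $\{U_t>L-K\}$ by \eqref{eq:jump}, if $M$ is
large. Also $|X_t|\leq CL$. From any state, the expected time until $U_t<K$ or
absorption is therefore at most $Cm$.

\emph{Step 2: Regeneration.}
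Fix any $r_0>0$ so small that $U_t<K$ implies $\norm{Y_t}\geq r_0$. By
\eqref{eq:density}, there are $p_*>0$ and $r_1\in(0,\frac12)$ such that
$\mathsf p(y,\cdot)\geq p_*\nu$ for all states with $\norm y\geq r_0$. Here $\nu$
is the uniform density on $\{r_1\leq\norm z\leq2r_1\}$. When
$\norm{Y_t}\geq r_0$, we \emph{mark} time $t+1$ with conditional probability
$p_*\nu(Z_{t+1})/\mathsf p(Y_t,Z_{t+1})$, and we include the marks in the
history. Then
$\Pp_t(t+1\text{ is marked},\,Z_{t+1}\in\mathrm dz)=p_*\nu(z)\,\mathrm dz$.

Let $R$ be the first marked time and $\zeta:=R\wedge\tau$. For small $\varrho$,
the map $\phi$ does not vanish on the support of $\nu$, so $R\neq\tau$. At time
$R$ the chain starts afresh with law $\Pp^\nu$, meaning $Z_0\sim\nu$ and
$Y_0=\phi(Z_0)$. By Step~1, from any state, $\zeta\leq Cm$ with probability at
least $p_*/2$. Iterating gives the first of the bounds
\begin{equation}\label{eq:zeta}
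  \Ee\zeta\leq Cm,\qquad \Ee\zeta^2\leq Cm\,\Ee\zeta ,
\end{equation}
for every initial law. The second follows from the first, the Markov property,
and $\zeta^2\leq2\sum_{t<\zeta}(\zeta-t)$.

\emph{Step 3: Absorption takes much longer than $m$.}
Let $\Upsilon(x):=e^{x^+}-1-x^+$, so that
$0\leq\Upsilon''\leq1+\Upsilon'=e^{x^+}$. Put $s:=c_3|\gamma|$ and
$x_t:=s(U_t-L/3)$. For small $c_3$, Taylor's formula and \eqref{eq:step} give
\[
  \Ee_t\Upsilon(x_{t+1})-\Upsilon(x_t)
  \leq s\Upsilon'(x_t)(\gamma+C\eta_t+Cs)+Cs^2 .
\]
If $U_t\leq L/3$, then $\Upsilon'(x_t)=0$. If $L/3<U_t\leq2L/3$, then
$C\eta_t\leq|\gamma|/2$, because $|\gamma|\geq1/L$. After decreasing $c_3$, the
drift is thus at most $Cs^2$ until $U_t$ first exceeds $2L/3$. This happens no
later than $\tau$. If $U_0\leq L/3$, optional stopping gives, for each fixed $M$,
\begin{equation}\label{eq:long}
  \Pp(\tau\leq Mm)\leq\frac{CMs^2m}{\Upsilon(sL/3)}
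  \leq\frac{CMsL}{\Upsilon(sL/3)}\to0 .
\end{equation}
In particular, $\bar\tau:=\Ee^\nu\tau$ satisfies $m/\bar\tau\to0$.

\emph{Step 4: The exponential law.}
Let $q:=\Pp^\nu(\tau<R)$. Regeneration gives
$\bar\tau=\Ee^\nu\zeta+(1-q)\bar\tau$, that is,
\begin{equation}\label{eq:cycle}
  \bar\tau=\Ee^\nu\zeta/q .
\end{equation}
Fix $s>0$ and put $\chi:=1-e^{-s\zeta/\bar\tau}$. Regeneration also gives
\[
  \Ee^\nu e^{-s\tau/\bar\tau}
  =\frac{q-\Ee^\nu[\chi;\tau<R]}{q+\Ee^\nu[\chi;R<\tau]} .
\]
By \eqref{eq:zeta} and \eqref{eq:cycle}, $\Ee^\nu\chi=sq+O(qm/\bar\tau)$. By the
Cauchy--Schwarz inequality,
\[
  \Ee^\nu[\chi;\tau<R]\leq\frac s{\bar\tau}\bigl(q\,\Ee^\nu\zeta^2\bigr)^{1/2}
  =O\bigl(q\sqrt{m/\bar\tau}\bigr).
\]
Hence $\Ee^\nu e^{-s\tau/\bar\tau}\to1/(1+s)$.

Now start from $Q_\varrho x_0$. By \eqref{eq:zeta}, $\Ee\zeta=o(\bar\tau)$. Also
$\Pp(\tau<R)\leq\Pp(\tau\leq Mm)+C/M$, so \eqref{eq:long} gives
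$\Pp(\tau<R)\to0$. Thus $\tau/\bar\tau$ has the same limit law as under
$\Pp^\nu$, and $\Ee\tau\sim\bar\tau$.
\end{proof}

The cutoff criterion in Theorem~\ref{thm:main} follows. If
$\gamma L\to+\infty$, the window in (i) is $o(L/\gamma)$. Otherwise (ii) or
(iii) applies along a subsequence. There a rescaling of $\tau$ has a
nondegenerate limit on $(0,\infty)$, which excludes cutoff.

\section{The mean lifetime in the supercritical regime}\label{sec:mean}

Fix $A>A_c$. In view of \eqref{eq:cycle}, we need the limits of $\Ee^\nu\zeta$ and
$\varrho^{-\beta}q$.

\subsection{The Cram\'er exponent and moment bounds}

\begin{lemma}\label{lem:cramer}
For $0<s<N$, the limit $\Lambda(s)$ exists. Up to a constant factor, there is a
unique positive continuous function $\psi_s$, homogeneous of degree $-s$, with
$\Ee\psi_s(AWy)=e^{\Lambda(s)}\psi_s(y)$. For some $\beta\in(0,N)$, the function
$\Lambda$ is negative on $(0,\beta)$, zero at $\beta$, and positive on
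$(\beta,N)$. The function $\psi:=\psi_\beta$ is H\"older continuous on the unit
sphere.
\end{lemma}

\begin{proof}
On continuous functions on the sphere, define
$\mathcal L_sf(\theta):=\int\norm z^{-s}f(\hat z)\mathsf p(\theta,z)\,\mathrm dz$.
By Lemma~\ref{lem:density}, the map
$\theta\mapsto\norm\cdot^{-s}\mathsf p(\theta,\cdot)$ is continuous into $L^1$,
so $\mathcal L_s$ is compact. For $f\geq0$ we have
$\mathcal L_sf\geq c(N-s)^{-1}\int f$, with $c$ independent of $s$. By the
Krein--Rutman theorem \cite[Theorem~19.3]{De}, the spectral radius of a compact
strongly positive operator is a simple eigenvalue with a positive
eigenfunction, and all other eigenvalues have smaller modulus. Since
$\mathcal L_s^n1(\theta)=\Ee\norm{A^n\Pi_n\theta}^{-s}$, this proves the first two
assertions. It also shows that $e^{-n\Lambda(s)}\mathcal L_s^n1$ converges to a
positive multiple of $\psi_s$, uniformly and exponentially fast.

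The function $\Lambda$ is convex by H\"older's inequality, and the lower bound
on $\mathcal L_s$ gives $\Lambda(s)\to\infty$ as $s\uparrow N$. For small $s>0$,
$\Ee e^{s(u(AWy)-u(y))}\leq1+s\gamma+Cs^2<1$, so $\Lambda(s)<0$. This gives
$\beta$.

Finally, let $\epsilon>0$ be small. By \eqref{eq:rel}, for unit vectors
$\theta,\theta'$,
\[
  \bigl|\norm{\Pi_n\theta}^{-\beta}-\norm{\Pi_n\theta'}^{-\beta}\bigr|
  \leq C\bigl(\norm{\Pi_n\theta}^{-\beta}+\norm{\Pi_n\theta'}^{-\beta}\bigr)
  e^{\epsilon(\Xi_1+\dots+\Xi_n)}\norm{\theta-\theta'}^\epsilon .
\]
Apply H\"older's inequality with a negative moment of order in $(\beta,N)$. It
shows that $\mathcal L_\beta^n1$ has $\epsilon$-H\"older constant at most $C^n$.
Hence $|\psi(\theta)-\psi(\theta')|\leq Ce^{-cn}+C^n\norm{\theta-\theta'}^\epsilon$
for all $n\geq1$. Take $n$ to be a small multiple of
$\log(1/\norm{\theta-\theta'})$.
\end{proof}

Choose $\delta_1>0$ such that $2\delta_1<\min\{\beta,N-\beta\}$ and $\psi$ is
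$2\delta_1$-H\"older on the sphere. Put $\psi_\pm:=\psi_{\beta\pm\delta_1}$, with
$\psi_\pm(0):=0$. By \eqref{eq:phi} and \eqref{eq:phi-rel},
\begin{equation}\label{eq:psi-err}
  |\psi(y)-\psi(z)|\leq C\norm y^{\delta_1}\psi_-(y)+C\varrho^{\delta_1}\psi_+(y)
  \qquad\text{if }y=\phi(z)\neq0 .
\end{equation}
Moreover, $\psi_\pm(\phi(z))\leq C(\psi_\pm(z)+1)$ for all $z\neq0$, and
$\psi_\pm(\phi(z))/\psi_\pm(z)\to1$ as $\norm z+\varrho/\norm z\to0$. The variables
$\psi_\pm(AWy)/\psi_\pm(y)$ are uniformly integrable by \eqref{eq:density}. Thus
$\Ee^y\psi_\pm(Y_1)/\psi_\pm(y)\to e^{\Lambda(\beta\pm\delta_1)}$ as
$\norm y+\varrho/\norm y\to0$. After decreasing $r_0$ in the definition of the
marks, we find $\vartheta<1$ and $K_0$ such that
\begin{equation}\label{eq:pm}
  \Ee^y\psi_-(Y_1)\leq\vartheta\psi_-(y),\qquad
  \Ee^y\psi_+(Y_1)\geq\vartheta^{-1}\psi_+(y),\qquad
  K_0\varrho\leq\norm y\leq r_0 .
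\end{equation}
These statements and the next lemma also hold for the unrounded chain, which we
denote by $\varrho=0$ and mark by the same rule.

\begin{lemma}\label{lem:geom}
For all small $\varrho\geq0$, all states $y$, and all $t\geq0$,
\[
  \Ee^y[\psi_-(Y_t);\,t<\zeta]\leq Ce^{-ct}\psi_-(y).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the minimum of $\psi_-$ on $B_{K_0\varrho}\setminus\{0\}$, with
$\Gamma=\infty$ if $\varrho=0$. Put $f:=\min\{\psi_-,\Gamma\}+M$. For fixed $M$,
the functions $f$ and $\psi_-$ are uniformly comparable on the set of states.
It suffices to show that $\Ee^y[f(Y_1);1<\zeta]\leq e^{-c}f(y)$.

If $\norm y\geq r_0$, the left side is at most $C+(1-p_*)M$, which is enough for
$M$ large. If $\psi_-(y)\geq\Gamma$, then $f(y)$ is the maximum of $f$. In this
case $\norm y\leq C\varrho$, so absorption has probability at least $c$ by
\eqref{eq:jump}. In the remaining case, \eqref{eq:pm} bounds the left side by
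$\vartheta\psi_-(y)+M$, and $\psi_-(y)\geq c$.
\end{proof}

\subsection{Entrance into a small ball}

We now start the chain from a preactivation $Z_0$, with $Y_0=\phi(Z_0)$. Let
$K_1\varrho\leq a<r_1$, where $K_1$ is a large constant. Assume that either
$Z_0\sim\nu$, or $Z_0=z$ with $a<\norm z\leq1$. Define
\[
  S:=\inf\{t:\norm{Z_t}\leq a\},\qquad H:=\Pp(Z_S\in\cdot\,,\,S<R),\qquad
  I:=\int\psi\,\mathrm dH,\qquad \widehat H:=\frac{\psi H}I .
\]
For $t<S$, \eqref{eq:phi} gives $\norm{Y_t}\geq ca\geq K_0\varrho$. In particular
$S\leq\tau$. No time with $Z_t\in B_a$ is marked. Summing \eqref{eq:density} over
the last step before $S$, we see that the density of $H$ is at most
$C\mathcal G$ on $B_a$ and at least $c\mathcal G$ on a smaller ball $B_{c_0a}$,
where $\mathcal G:=\Ee\sum_{t<S\wedge R}\norm{Y_t}^{-N}$. Hence $I$ is comparable
to $\mathcal Ga^{N-\beta}$. Let $\omega_a$ be the uniform law on
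$B_{c_0a}\setminus B_{c_0a/2}$. For some $c_*>0$ and all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:entrance}
  H(B_a)\leq Ca^\beta I,\quad \int\psi_+\,\mathrm dH\leq Ca^{-\delta_1}I,\quad
  \widehat H\geq c_*\omega_a,\quad
  \widehat H(B_{\epsilon a})\leq C\epsilon^{N-\beta}.
\end{equation}

Since $\Ee_t\psi(Z_{t+1})=\psi(Y_t)$ and $Z_R\sim\nu$, telescoping up to
$S\wedge R$ gives
\begin{equation}\label{eq:balance}
  I=\Ee\psi(Z_0)-\nu(\psi)\Pp(R<S)
  +\Ee\sum_{t<S\wedge R}\bigl(\psi(Y_t)-\psi(Z_t)\bigr).
\end{equation}
We bound the last sum using \eqref{eq:psi-err}. Lemma~\ref{lem:geom} controls the
terms with $\psi_-$. By \eqref{eq:pm}, the drift of $\psi_+(Y_t)$ before
$S\wedge R$ is at least $c\psi_+(Y_t)-C$, where the constant accounts for
$\norm{Y_t}>r_0$. Also $\Ee\psi_+(Y_{S\wedge R})\leq C\int\psi_+\,\mathrm dH+C$.
Therefore
\begin{equation}\label{eq:inner}
  \mathcal E:=\varrho^{\delta_1}\,\Ee\sum_{t<S\wedge R}\psi_+(Y_t)
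  \leq C(\varrho/a)^{\delta_1}I+C\varrho^{\delta_1}\Ee\zeta .
\end{equation}
For $Z_0=z$, Lemma~\ref{lem:geom} bounds both $\Ee\zeta$ and
$\Ee\sum_{t<\zeta}\psi_-(Y_t)$ by $C\psi_-(z)$, and
$c\leq\psi_-(z)\leq C\norm z^{\delta_1}\psi(z)$. If $K_1$ is large,
\eqref{eq:balance} and \eqref{eq:inner} thus yield
\begin{equation}\label{eq:I}
  I=\psi(z)\Bigl(1+O\bigl(\norm z^{\delta_1}+(\varrho/a)^{\delta_1}\bigr)\Bigr).
\end{equation}

\subsection{The absorption probability at intermediate radii}

For $z\neq0$, put
\[
  q_\varrho(z):=\Pp(\tau<R\mid Z_0=z),\qquad
  f_\varrho(z):=\frac{q_\varrho(z)}{\varrho^\beta\psi(z)} .
\]
The strong Markov property at $S$ gives
\begin{equation}\label{eq:markov}
  \Pp(\tau<R)=\varrho^\beta I\,\widehat H(f_\varrho).
\end{equation}
Take $a=K_1\varrho$. Then
$H(B_{\varrho/2})\leq q_\varrho(z)\leq H(B_a)$, and both bounds are comparable to
$\varrho^\beta I$. For $\norm z\leq a$ we can use $q_\varrho\leq1$. Together with
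\eqref{eq:I}, this shows that
\begin{equation}\label{eq:fbounds}
  f_\varrho(z)\leq C\quad\text{for }0<\norm z\leq1,\qquad
  f_\varrho(z)\geq c\quad\text{for }K_1\varrho<\norm z\leq c .
\end{equation}

\begin{proposition}\label{prop:ratio}
The limit $c_\lat$ exists in $(0,\infty)$, and $f_\varrho(z)\to c_\lat$ as
$\norm z+\varrho/\norm z\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The lattice limit.}
Let $z\neq0$ have no coordinate in $\frac12+\Z$. Drive the chain from
$Z_0=\varrho z$ and the lattice chain from $J_0=Q_1z$ by the same matrices. Fix
$n$. Almost surely, for all small $\varrho$, we have $Y_t=\varrho J_t$ for
$t\leq n$, and none of these times is marked. By \eqref{eq:fbounds}, every limit
point of $q_\varrho(\varrho z)$ therefore lies between $\Pp(J_n=0)$ and
\[
  \Pp(J_n=0)+\Ee\bigl[\min\{1,C\norm{J_n}^{-\beta}\};J_n\neq0\bigr].
\]
Each visit of $J$ to a given finite set is followed by absorption with
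probability bounded below. So $J$ is almost surely absorbed or tends to
infinity. Letting $n\to\infty$ gives $q_\varrho(\varrho z)\to q_\lat(Q_1z)$. By
homogeneity,
\begin{equation}\label{eq:latlimit}
  f_\varrho(\varrho z)\to q_\lat(Q_1z)/\psi(z).
\end{equation}
For each fixed $K$, bounded convergence now shows that
$\omega_{K^2\varrho}(f_\varrho)$ has a limit $\ell_K$ as $\varrho\downarrow0$.

\emph{Step 2: The oscillation vanishes.}
Let $\overline f_K$ and $\underline f_K$ be the supremum and infimum of
$f_\varrho(z)$ over all pairs $(\varrho,z)$ with $K\varrho\leq\norm z\leq1/K$. As
$K\to\infty$, they converge monotonically to limits
$\overline f\geq\underline f$, which lie in $(0,\infty)$ by \eqref{eq:fbounds}.

Fix a large $K$ and use \eqref{eq:I} and \eqref{eq:markov} with $a=K^2\varrho$. By
\eqref{eq:entrance}, $\widehat H-c_*\omega_a$ is a positive measure on $B_a$ of
mass $1-c_*$, and it gives mass at most $CK^{-(N-\beta)}$ to $B_{K\varrho}$.
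Letting $\norm z+\varrho/\norm z\to0$, we obtain
\[
  \overline f\leq c_*\ell_K+(1-c_*)\overline f_K+\epsilon_K,\qquad
  \underline f\geq c_*\ell_K+(1-c_*)\underline f_K-\epsilon_K,
\]
where $\epsilon_K=C(K^{-2\delta_1}+K^{-(N-\beta)})$. Letting $K\to\infty$ gives
$\overline f\leq\liminf\ell_K\leq\limsup\ell_K\leq\underline f$. Hence
$\overline f=\underline f$. By \eqref{eq:latlimit},
$q_\lat(j)/\psi(j)\in[\underline f_K,\overline f_K]$ for $\norm j\geq K$. The common
value is therefore $c_\lat$.
\end{proof}

\subsection{Proof of the lifetime theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\Ee_*$ refer to the marked unrounded chain with $Z_0\sim\nu$.

\emph{Step 1: One regeneration cycle.}
By Lemma~\ref{lem:geom}, the unrounded chain regenerates in finite expected time
from every nonzero point. It therefore has a unique invariant law on
$\R^N\setminus\{0\}$, namely the cycle average
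$\pi=\Ee_*\sum_{t<R}\delta_{Z_t}/\Ee_*R$ \cite{Nu}. The integral defining $c_\nl$
converges absolutely by \eqref{eq:psi-err} and Lemma~\ref{lem:geom}.

Suppose that $z\neq0$ and $\norm{\tanh z}\neq r_0$. By Lemma~\ref{lem:density},
the joint law of the next preactivation and its mark, given $Z_t=z$, converges
in total variation as $\varrho\downarrow0$. The excluded set is Lebesgue null,
and every $Z_t$ has a density in the unrounded chain. By induction, the law of
the marked path $(Z_t)_{t\leq n}$ under $\Pp^\nu$ converges in total variation to
its unrounded counterpart, for each $n$. Lemma~\ref{lem:geom} gives uniform
exponential tails for $\zeta$, so $\Ee^\nu\zeta\to\Ee_*R$.

\emph{Step 2: Absorption during one cycle.}
Take $Z_0\sim\nu$ and $a=\sqrt\varrho$. By \eqref{eq:entrance},
\eqref{eq:fbounds}, and Proposition~\ref{prop:ratio},
$\widehat H(f_\varrho)\to c_\lat$. Identity \eqref{eq:balance} becomes
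\[
  I=\nu(\psi)\Pp^\nu(S<R)+\Ee^\nu\sum_{t<S\wedge R}\bigl(\psi(Y_t)-\psi(Z_t)\bigr).
\]
By \eqref{eq:psi-err}, Lemma~\ref{lem:geom}, and \eqref{eq:inner}, we have
$I\leq C+C\varrho^{\delta_1/2}I$. Thus $I\leq C$, $\mathcal E\to0$, and
$\Pp^\nu(S<R)=H(B_a)\to0$.

The terms with $t\geq n$ or $\norm{Z_t}\leq1/n$ contribute at most
$C(e^{-cn}+n^{-\delta_1}+\mathcal E)$ to the sum. The same bound, without
$\mathcal E$, holds for the unrounded chain. On $\{\norm z>1/n\}$, the function
$\psi\circ\phi-\psi$ converges uniformly to the bounded function
$\psi\circ\tanh-\psi$. Step~1 therefore gives
\[
  I\to\Ee_*\sum_{t<R}\bigl(\psi(\tanh Z_t)-\psi(Z_t)\bigr)=c_\nl\,\Ee_*R .
\]
By \eqref{eq:markov}, $\varrho^{-\beta}q\to c_\lat c_\nl\,\Ee_*R$.

\emph{Step 3: Positivity and conclusion.}
By \eqref{eq:density}, with probability at least $c$ the point $Z_1$ lies in a
fixed small annulus on which $f_\varrho\geq c$ and $\nu$ vanishes. Hence
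$q\geq c\varrho^\beta$, and so $c_\nl>0$. The theorem now follows from
\eqref{eq:cycle} and $\Ee\tau\sim\bar\tau$.
\end{proof}

\section{Subcritical cutoff as
\texorpdfstring{$N\to\infty$}{N tends to infinity}}\label{sec:width}

In this section constants depend only on $\mu$, $A$, and $\varrho$. We use the
following form of Cram\'er's theorem \cite[Theorems~2.1 and~2.2]{FGL}. Let $X_i$
be finitely many independent centered variables with $\sum_i\Ee X_i^2=1$. Assume
Bernstein's condition $|\Ee X_i^r|\leq\frac12r!\,\epsilon^{r-2}\Ee X_i^2$ for all
$r\geq3$, where $\epsilon\leq\frac12$. Then
\begin{equation}\label{eq:cramer}
  \Bigl|\log\frac{\Pp(\pm\sum_iX_i>x)}{\bar\Phi(x)}\Bigr|
  \leq C\bigl(x^3\epsilon+(1+x)\epsilon|\log\epsilon|\bigr),
  \qquad 0\leq x\leq c/\epsilon .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Write $V:=V_{A,\varrho}$ and $H_t:=\norm{Y_t}^2/(N\varrho^2)$. For the finitely
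many integers $l\geq0$ with $\varrho(l+\frac12)<1$, let
$b_l:=\varrho^{-1}\arctanh(\varrho(l+\frac12))$. Then
\begin{equation}\label{eq:layers}
  \varrho^{-2}\phi(\varrho x)^2=\sum_l(2l+1)\one_{\{|x|>b_l\}},\qquad
  V(h)=2\sum_l(2l+1)\bar\Phi\Bigl(\frac{b_l}{A\sqrt h}\Bigr).
\end{equation}
Thus $V$ is Lipschitz and $V(h)\sim2\bar\Phi(b_0/(A\sqrt h))$ as
$h\downarrow0$. By the definition of $A_\ex(\varrho)$, we have
$V(h)\leq(A/A_\ex(\varrho))^2h$.

Condition on $Y_t=\varrho j$, and put $h=H_t$. The integers $j_i$ are uniformly
bounded. The coordinates of $Z_{t+1}/\varrho$ are independent copies of
$\Sigma:=AN^{-1/2}\sum_iw_ij_i$. If $h>0$, the summands of $\Sigma/(A\sqrt h)$
satisfy Bernstein's condition with $\epsilon=C(Nh)^{-1/2}$.

\emph{Step 1: Tracking the orbit.}
Apply Chebyshev's inequality and the Berry--Esseen theorem to each term in
\eqref{eq:layers}. This gives
\[
  |\Ee_tH_{t+1}-V(h)|\leq C\min\{h,(Nh)^{-1/2}\}\leq CN^{-1/3}.
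\]
The conditional variance of $H_{t+1}$ is at most $C/N$. Hence
$\Ee|H_{t+1}-\bar h_{t+1}|\leq C\,\Ee|H_t-\bar h_t|+CN^{-1/3}$. Since $V$
contracts, we may choose $n=O(\log\log N)$ with
$\bar h_{n-1}\leq(\log N)^{-2}$. Iteration and Markov's inequality show that,
with probability tending to one, $|H_t-\bar h_t|\leq N^{-1/4}$ for all $t\leq n$.

\emph{Step 2: The probability of absorption in one step.}
We have $\Pp_t(Y_{t+1}=0)=(1-p)^N$, where $p:=\Pp(|\Sigma|>b_0)$. We claim that
\begin{equation}\label{eq:onestep}
  (1-p)^N=e^{-NV(\bar h)}+o(1)
\end{equation}
uniformly over $|h-\bar h|\leq N^{-1/4}$. If $\bar h\leq c_4/\log N$ with $c_4$
small, Bernstein's inequality gives
$p\leq2\exp(-c/(h+N^{-1/2}))\leq2N^{-2}$. Also $V(\bar h)\leq CN^{-2}$, so both
sides tend to one.

If $\bar h>c_4/\log N$, apply \eqref{eq:cramer} with
$x=b_0/(A\sqrt h)=O(\sqrt{\log N})$. Since
$|1/h-1/\bar h|=O(N^{-1/4}\log^2N)$, it gives
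$p\sim2\bar\Phi(b_0/(A\sqrt{\bar h}))$. When $\bar h\leq(\log N)^{-1/2}$, this means
$p\sim V(\bar h)\to0$, and \eqref{eq:onestep} follows. Otherwise both $p$ and
$V(\bar h)$ exceed $N^{-1/2}$, and both sides tend to zero.

Steps~1 and~2 give $\Pp(\tau\leq t)=e^{-N\bar h_t}+o(1)$ uniformly for
$1\leq t\leq n$. Both quantities are nondecreasing in $t$, and
$N\bar h_n\to0$. This proves \eqref{eq:poisson}.

\emph{Step 3: The cutoff time.}
Assume $\liminf_N\bar h_0>0$. For small $h$, \eqref{eq:layers} gives
$e^{c/h}\leq1/V(h)\leq e^{C/h}$. After a bounded number of steps, $1/\bar h_t$ is
large but still bounded in $N$. From then on, $y_t=c/(2\bar h_t)$ satisfies
$y_{t+1}\geq e^{y_t}$, while $y_t'=2C/\bar h_t$ satisfies $y_{t+1}'\leq e^{y_t'}$.
Hence $t_N=\log^*N+O(1)$. Finally, $N\bar h_{t_N-1}>\sqrt N$ and
$N\bar h_{t_N+1}\leq Ne^{-c\sqrt N}$. By \eqref{eq:poisson},
$\tau\in\{t_N,t_N+1\}$ with probability tending to one.
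\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AK}]
Take $\mu$ uniform on $[-\sqrt3,\sqrt3]$ and $A=1/\sqrt3$. Then (H2) holds. Since
$\Ee\norm{\Pi_tx}^2=\norm x^2$, Jensen's inequality gives $\lambda\leq0$. Thus
$\gamma\geq\frac12\log3$, and Theorem~\ref{thm:main}(i) applies.

For Theorem~\ref{thm:width}, it is enough to show that $A_\lat^2>\frac13$. Let
$X$ be uniform on $[-a,a]$. The ratio $\Ee Q_1(X)^2/\Ee X^2$ vanishes for
$a\leq\frac12$. For $\frac12\leq a\leq\frac32$, it equals
$3(a-\frac12)/a^3\leq\frac{16}9$. For $a\geq\frac32$, the bound
$|Q_1(X)-X|\leq\frac12$ shows that it is at most $(1+1/\sqrt3)^2<\frac52$. A
centered Gaussian law is a mixture of centered uniform laws, so
$A_\lat^2\geq\frac25$.
\end{proof}

\end{document}
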